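\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{dref}{Definition}[section]
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{remark}[dref]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Rate of convergence for d-bar problems]{The exact rate of convergence of the Neumann series for complex geometric optics solutions to d-bar problems}
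\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large values of the spectral parameter $k$, the complex geometric optics solutions of the Dirac system in the plane are given by a Neumann series. We determine the ratio of this series, that is, the spectral radius of the iterated operator. On the unit ball of $H^s(\C)$ its supremum is of exact order $|k|^{-2s}$ for $0\le s\le 1/2$, and of exact order $1/(|k|\ln|k|)$ for $s>1/2$, where we also identify the constant. No decay of the potential is assumed. For the characteristic function of a strictly convex domain with smooth boundary the ratio is asymptotic to an explicit multiple of $1/(|k|\ln|k|)$, and we obtain three terms of the asymptotics. For the unit disk its inverse is $|k|\,(\ln(32\pi|k|^2/\ln|k|)+o(1))$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the iterative solution, for large $|k|$, of the Dirac system
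\begin{equation}\label{sys}
\begin{cases}
\db\phi_1=\frac12 q\,e_{-k}\phi_2,\\
\partial\phi_2=\frac{\sigma}{2}\,\overline q\,e_{k}\phi_1,
\end{cases}
\qquad e_k(z)=e^{kz-\overline{kz}},\quad \sigma=\pm1,
\end{equation}
with $(\phi_1,\phi_2)\to(1,0)$ at infinity. Here $z=x+iy$, $\db=\frac12(\partial_x+i\partial_y)$, $\partial=\frac12(\partial_x-i\partial_y)$, the potential $q$ is complex valued, and $k\in\C$ is the spectral parameter. The solutions are called \emph{complex geometric optics} (CGO) solutions. They define the scattering transform of the Davey-Stewartson II equation \cite{BC,Pe,NRT}, and they are used in electrical impedance tomography \cite{BU}.

With
\begin{equation}\label{K}
\cK=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad
A=\tfrac12\db^{-1}e_{-k}q,\qquad B=\tfrac\sigma2\partial^{-1}e_k\overline q,
\end{equation}
the system is solved by means of $(1-\cK)^{-1}=(1+\cK)\sum_{n\ge0}\cK^{2n}$, which gives
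\begin{equation}\label{series}
\phi_1=\sum_{n\ge0}(AB)^n(1),\qquad \phi_2=B\phi_1.
\end{equation}
The best ratio of a geometric series dominating $\sum\|\cK^{2n}\|$ is the spectral radius
$$
\spr(q,k)=\lim_{n\to\infty}\|\cK^{2n}\|^{1/n}.
$$
Our aim is to find its size as $k\to\infty$. Norms are taken in $H=\dot H^{1/2}(\C)$, where $\cK$ is compact for every $q\in L^2$. For the potentials considered in \cite{KSS1}, the weighted spaces $\langle\cdot\rangle^\epsilon L^2$ of that paper give the same number, see Remark \ref{spaces}.

\subsection{Earlier estimates}
Klein, Sj\"ostrand and Stoilov \cite{KSS1} proved that $\|\cK^2\|=\cO(|k|^{1-s})$ in $\langle\cdot\rangle^\epsilon L^2$ when $q\in\langle\cdot\rangle^{-2}H^s$ and $1<s\le2$. They also obtained $\|\cK^2\|=\cO(|k|^{-1/2})$ when $q$ is the characteristic function of a strictly convex domain with smooth boundary. In \cite{KSS2} they improved the second bound to $\cO(|k|^{-1})$, and Brown \cite{Br} gave another proof. In $L^p$, $2<p<\infty$, Astala, Faraco and Rogers \cite[Lemma 3.1]{AFR}, refining an argument of Perry \cite{Pe}, showed that $\|AB\|=\cO(|k|^{-s})$ for $0<s\le1$, provided that $q\in H^s$ and $|z|^sq\in L^2$. The space $\dot H^{1/2}$ was used for \eqref{sys} by Nachman, Regev and Tataru \cite{NRT}.

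The best ratios that we have found in the literature are thus $|k|^{-\min(s,1)}$ for weighted Sobolev potentials and $|k|^{-1}$ for characteristic functions. Both come from bounds on the norm of $\cK^2$, and this norm is not $o(1/|k|)$ for any $q\ne0$, see Remark \ref{norm}. Neither of the two ratios is the true one.

\subsection{Main results}
For $k\neq0$ and $q\in L^2\cap L^p$ with $p>4$, put
\begin{equation}\label{G}
\vartheta=\frac k{|k|},\qquad D_q=\db^{-1}|q|^2,\qquad G=\overline\vartheta D_q,\qquad g=\Im G .
\end{equation}
These functions are bounded and continuous. We write $\osc g=\sup g-\inf g$. The maximum of $\osc g$ over all directions $\vartheta$ is the diameter of $D_q(\C)$.

\medskip
\noindent\underline{\it 1.\ Potentials in $H^s$, $0\le s\le1/2$}

\begin{theo}\label{T1}
Let $0\le s\le1/2$. Then $\|\cK\|_{H\to H}\le C|k|^{-s}\|q\|_{\dot H^s}$ for $q\in H^s$ and $k\ne0$. Moreover,
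$$
\sup_{\|q\|_{H^s}\le1}\spr(q,k)\asymp|k|^{-2s},\qquad |k|\ge1.
$$
\end{theo}

In particular, for $s>0$ the exceptional points, where $1-\cK$ is not invertible, satisfy $|k|^s\le C\|q\|_{\dot H^s}$.

\medskip
\noindent\underline{\it 2.\ Potentials in $H^s$, $s>1/2$}

\begin{theo}\label{T2}
Let $s>1/2$.

{\rm(a)} For every $\epsilon>0$ and every bounded subset of $H^s$ there are $C$, $k_0$ such that, for $q$ in this subset, $|k|\ge k_0$ and $n\ge0$,
\begin{equation}\label{eff}
\|\cK^{2n}\|_{H\to H}\le|k|^C\left(\frac{\osc g+\epsilon}{2(2s-1)\,|k|\ln|k|}\right)^n .
\end{equation}

{\rm(b)} With $\Gamma_s=\sup\{\diam D_q(\C);\ \|q\|_{H^s}\le1\}\in\,]0,\infty[$, we have
$$
\sup_{\|q\|_{H^s}\le1}\spr(q,k)=\frac{\Gamma_s+o(1)}{2(2s-1)\,|k|\ln|k|},\qquad k\to\infty.
$$

{\rm(c)} For every $q\in H^s$,
$$
\limsup_{k\to\infty}\,|k|\ln|k|\,\spr(q,k)\le\frac{\diam D_q(\C)}{2(2s-1)},
$$
and equality holds on a dense $G_\delta$ subset of $H^s$.
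\end{theo}

Equality in (c) cannot hold for all $q$, since the left hand side vanishes when $q$ belongs to every $H^s$. We have not tried to optimize the factor $|k|^C$ in \eqref{eff}.

\medskip
\noindent\underline{\it 3.\ Characteristic functions}

\smallskip
Let $q=1_\Omega$, where $\Omega$ is a bounded domain with smooth boundary, and let $Y$ be the set of critical points of $z\mapsto\Im(\vartheta z)$ on $\partial\Omega$. We call $\vartheta$ \emph{regular} if the curvature of $\partial\Omega$ does not vanish on $Y$, and if $g|_Y$ has a single maximum point $z_+$ and a single minimum point $z_-$. We then put
$$
\gamma=g(z_+)-g(z_-),
$$
and we let $\kappa_\pm$ be the absolute value of the curvature at $z_\pm$. If $\Omega$ is strictly convex, meaning as in \cite{KSS1} that the curvature is everywhere positive, then every direction is regular and $Y=\{z_+,z_-\}$.

\begin{theo}\label{T3}
Let $q=1_\Omega$.

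{\rm(a)} If $\Omega$ has finite measure and finite perimeter, then $\spr(q,k)\le C\Per(\Omega)/|k|$.

{\rm(b)} If $\Omega$ is a bounded Lipschitz domain, then \eqref{eff} holds with $s=1$.

{\rm(c)} If $\Omega$ is bounded with smooth boundary, then as $k\to\infty$, uniformly for $\vartheta$ in compact sets of regular directions,
\begin{equation}\label{three}
\frac1{\spr(q,k)}=\frac{2|k|}{\gamma}\left(\ln\frac{4\pi\gamma\,|z_+-z_-|^2\sqrt{\kappa_+\kappa_-}\;|k|^2}{\ln|k|}+o(1)\right).
\end{equation}
In particular $\spr(q,k)\sim\gamma/(4|k|\ln|k|)$. The series \eqref{series} has exactly this ratio: for $|k|$ large, $\limsup_n\|(AB)^n(1)\|_H^{1/n}=\spr(q,k)$.
\end{theo}

For the unit disk we have $D_q=\overline z$ on $\overline\Omega$, so that $\gamma=|z_+-z_-|=2$ and
$$
\frac1{\spr(q,k)}=|k|\left(\ln\frac{32\pi|k|^2}{\ln|k|}+o(1)\right).
$$
For irregular directions, and for boundaries that are not smooth, we prove only the upper bounds (a) and (b).

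The logarithm has the following origin. On slowly varying functions, $AB$ is close to $\frac{\sigma}{4k}\db^{-1}|q|^2$. This operator has norm of order $1/|k|$, but it has no nonzero eigenvalue, because $\db-\mu\overline\vartheta|q|^2=e^{\mu G}\db e^{-\mu G}$ for every $\mu\in\C$. The remaining terms are smaller by a power of $|k|$. They create an eigenvalue only when $|\mu|\asymp\ln|k|$, where the weights $e^{\pm\mu G}$ compensate for that power.

The integrating factor $e^{\mu G}$ is classical in the theory of generalized analytic functions \cite{Ve}; exponential factors of a related kind occur in the WKB analysis of \cite{AKMM}. The way in which two singular points produce eigenvalues is analogous to the formation of logarithmic strings of resonances on the line \cite{Re,Zw}.

\subsection{Outline of the paper}
Section \ref{db} contains notation and some facts on the Cauchy transform and on exponential weights. Section \ref{low} proves Theorem \ref{T1} and Theorem \ref{T3}(a). In Section \ref{red} we eliminate the high frequencies and obtain Theorem \ref{T2}(a) and Theorem \ref{T3}(b). In Section \ref{eig} we locate the largest eigenvalues when the coupling between $\phi_1$ and $\phi_2$ is concentrated at finitely many points. This is applied to Sobolev potentials in Section \ref{sob} and to smooth domains in Section \ref{dom}.

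\section{The $\db$-operator on $\dot H^{1/2}$ and exponential weights}\label{db}

We put $h=1/|k|$ and $\omega=2i\overline\vartheta$. Then $|\omega|=2$ and $e_k(z)=e^{iz\cdot\omega/h}$, where the dot is the scalar product of $\mathbb R^2\simeq\C$. The Fourier multiplier with symbol $a(\xi)$ is denoted by $\Op(a)$, so that $\partial=\Op(i\overline\xi/2)$. The norm of $L^p$ is $\|\cdot\|_p$, and $\langle u,v\rangle=\int uv$ is the bilinear pairing. Spaces of scalar and of $\C^2$-valued functions are denoted by the same symbols.

\subsection{Function spaces}
Let $H'=\dot H^{-1/2}$. We have $H\subset L^4$ and $L^{4/3}\subset H'$, and
$$
\cD=\diag(\db,\partial):H\to H'
$$
is an isomorphism. On $L^{4/3}$ its inverse is the convolution with $\diag(1/(\pi z),1/(\pi\overline z))$. We shall use the product law \cite[Corollary 2.55]{BCD},
\begin{equation}\label{prod}
\|uv\|_{\dot H^{a+b-1}}\le C\|u\|_{\dot H^a}\|v\|_{\dot H^b},\qquad |a|,|b|<1,\quad a+b>0,
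\end{equation}
and the fact that multiplication by the characteristic function of a bounded Lipschitz domain is bounded on $H^t$ for $0\le t<1/2$ \cite{St}. We also have
\begin{equation}\label{mult}
\|fu\|_H\le C(\|f\|_\infty+\|\nabla f\|_2)\|u\|_H,
\end{equation}
and by duality the same bound in $H'$. Indeed, $\|u\|_H^2$ is a constant times $\int\|u(\cdot+y)-u\|_2^2|y|^{-3}dy$, and the embedding $H\subset L^4$ together with Plancherel's formula gives $\int\|f(\cdot+y)-f\|_4^2|y|^{-3}dy\le C\|\nabla f\|_2^2$.

Fix $\chi\in C_0^\infty(\{|\xi|<1/2\})$, equal to $1$ near $0$, and put $\Pi=\Op(\chi(h\,\cdot))$.

\subsection{The short range part of the Cauchy transform}
Fix a radial function $0\le\beta\in C_0^\infty(\{|z|<1/2\})$ with integral $1$, and let $J_\rho$ be the convolution with $\rho^{-2}\beta(\cdot/\rho)$. We split
\begin{equation}\label{split}
\cD^{-1}=R_\rho+J_\rho\cD^{-1}J_\rho,\qquad R_\rho=\cD^{-1}(1-J_\rho^2).
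\end{equation}
By the mean value property, $R_\rho$ is the convolution with
$$
\psi(z/\rho)\diag\Big(\frac1{\pi z},\frac1{\pi\overline z}\Big),\qquad \psi(z)=\int_{|w|>|z|}\beta*\beta,
$$
and $\psi\in C_0^\infty(\{|z|<1\})$. Clearly $R_\rho=\cO(1):H'\to H$. The kernel has $L^1$ norm $\cO(\rho)$, and by the inequalities of H\"older and Young,
\begin{equation}\label{young}
\|R_\rho f\|_{L^2\to L^2}+\|R_\rho f\|_{L^4\to L^4}+\|fR_\rho\|_{L^{4/3}\to L^{4/3}}\le C\rho^{1-2/p}\|f\|_p
\end{equation}
for $p>4$, where $f$ acts by multiplication.

\subsection{Exponential weights}
Fix $M>0$ and let $\mu$ be a complex parameter with
\begin{equation}\label{mu}
|\mu|\le M\ln(1/h).
\end{equation}
We write $a\lessapprox b$ if for every $\epsilon>0$ we have $a\le C_\epsilon h^{-\epsilon}b$ for $h$ small, uniformly in $\mu$ and in the other parameters. Thus $|\mu|\lessapprox1$.

Consider a family of operators $T:H\to H'$, or $T:H'\to H$, with norm bounded by a power of $1/h$. We call it \emph{local} if for every $N$ we can write $T=T'+\cO(h^N)$, where $\supp T'u$ lies in the $\varepsilon_N(h)$-neighborhood of $\supp u$ for all $u$, and $\varepsilon_N(h)\to0$ as $h\to0$. We say that $T$ is \emph{carried by} a finite set $Y$ if, in addition, $T'$ can be chosen so that $\supp T'u$ always lies in the $\varepsilon_N(h)$-neighborhood of $Y$. A product of local families is local, and it is carried by $Y$ as soon as one of its factors is.

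Let $G$ be a function such that $\|G\|_\infty$, $\|\nabla G\|_2$ and some H\"older norm of $G$ are uniformly bounded, and let $g=\Im G$. Let $T$ be local. Put $Z=\C$, or $Z=Y$ if $T$ is carried by $Y$, and set
\begin{equation}\label{mpm}
m_\pm=\sup_Ze^{\pm2g\Im\mu}=\sup_Z|e^{\pm\mu(\overline G-G)}|.
\end{equation}
By \eqref{mult}, the operators $e^{\pm\mu G}$ and $e^{\pm\mu\overline G}$ are $\cO(h^{-C})$ on $H$ and on $H'$. Also $m_\pm\ge h^C$. When estimating $T$ between such weights we may therefore replace it by $T'$, with $N$ large.

Given $\epsilon>0$, take a finite smooth partition of unity $\{\chi_j\}$ on a fixed disk containing $G(\C)$, with $\chi_j$ supported within distance $\epsilon$ of a point $\zeta_j$. By \eqref{mult}, multiplication by $\chi_j(G)e^{\pm\mu G}$ has norm at most
$$
C_\epsilon(1+|\mu|)h^{-M\epsilon}|e^{\pm\mu\zeta_j}|,
$$
and similarly with $\overline G$, $\overline\zeta_j$ in the exponents. Insert $\sum\chi_j(G)$ on both sides of $T'$. For $h$ small, uniform continuity of $G$ shows that $\chi_i(G)T'\chi_j(G)=0$ unless some $z\in Z$ satisfies $|G(z)-\zeta_i|\le2\epsilon$ and $|G(z)-\zeta_j|\le2\epsilon$. In each of the remaining terms, both weights can thus be replaced by their values at $z$, at the cost of a factor $C_\epsilon h^{-7M\epsilon}$. Since $\epsilon$ is arbitrary, we obtain:

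\begin{prop}\label{weights}
If $T$ is local and $\|T\|\lessapprox h^a$, then
$$
\|e^{\mp\mu G}Te^{\pm\mu G}\|+\|e^{\mp\mu\overline G}Te^{\pm\mu\overline G}\|\lessapprox h^a,
$$
$$
\|e^{-\mu G}Te^{\mu\overline G}\|\lessapprox h^am_+,\qquad
\|e^{-\mu\overline G}Te^{\mu G}\|\lessapprox h^am_- .
$$
\end{prop}

\section{The system with a potential of low regularity}\label{low}

Let $q\in L^2$. Multiplication by $q$ maps $L^4$ to $L^{4/3}$, so $\|\cK\|_{H\to H}\le C\|q\|_2$. Approximating $q$ by test functions we see that $\cK$ is compact. The operator $B$ is $\sigma$ times the complex conjugate of $A$. Hence $BA$ is the complex conjugate of $AB$, and since these two operators have the same nonzero eigenvalues,
\begin{equation}\label{conj}
\text{the spectrum of $AB$ is invariant under complex conjugation.}
\end{equation}

The norm of $\cK$ on $H$ is comparable to that of the bilinear form $\int e_{-k}quv$ on $H\times H$. The product $\Pi q\,\Pi u\,\Pi v$ has its spectrum in $|\xi|\le3/(2h)$, while $|\omega/h|=2/h$. Therefore
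$$
\int e_{-k}quv=\int e_{-k}\big[(q-\Pi q)uv+\Pi q\,(u-\Pi u)v+\Pi q\,\Pi u\,(v-\Pi v)\big].
$$
Using $\|u-\Pi u\|_2\le Ch^{1/2}\|u\|_H$ and $H\subset L^4$, we get
\begin{equation}\label{Kbound}
\|\cK\|_{H\to H}\le C\big(\|q-\Pi q\|_2+h^{1/2}\|\Pi q\|_4\big).
\end{equation}

For $0\le s\le1/2$ we have $\|q-\Pi q\|_2\le Ch^s\|q\|_{\dot H^s}$ and $\|\Pi q\|_4\le C\|\Pi q\|_H\le Ch^{s-1/2}\|q\|_{\dot H^s}$. This gives the upper bounds of Theorem \ref{T1}.

If $q=1_\Omega$, then $\|q-q(\cdot-y)\|_2^2\le|y|\Per(\Omega)$, so $\|q-\Pi q\|_2^2\le Ch\Per(\Omega)$. The isoperimetric inequality gives $\|q\|_4^2\le C\Per(\Omega)$. Hence $\|\cK\|^2\le Ch\Per(\Omega)$.

For the lower bound, take $q=h^se_k\beta$, which is bounded in $H^s$ for $h\le1$. Then $AB=\frac\sigma4h^{2s}\db^{-1}\beta\partial^{-1}\beta$. The operator $T=\beta^{1/2}\db^{-1}\beta^{1/2}$ is compact and nonzero on $L^2$, and $T^*=-\beta^{1/2}\partial^{-1}\beta^{1/2}$. Choose $f\ne0$ with $TT^*f=\|T\|^2f$ and put $u=\db^{-1}\beta\partial^{-1}\beta^{1/2}f\in H$. Then $\beta^{1/2}u=-\|T\|^2f$, so $u$ is an eigenfunction of $AB$ with eigenvalue $-\frac\sigma4h^{2s}\|T\|^2$. This proves Theorem \ref{T1} and Theorem \ref{T3}(a).\hfill$\Box$

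\begin{remark}\label{spaces}\rm
Let $X=\langle\cdot\rangle^\epsilon L^2$ with $0<\epsilon\le1$. Assume that $\langle\cdot\rangle^2q\in L^2\cap L^p$ for some $p\in\,]2,\infty[$. This covers $q\in\langle\cdot\rangle^{-2}H^s$ for all $s>0$, and characteristic functions of bounded sets. By the inequalities of H\"older and Hardy-Littlewood-Sobolev, $\cK$ maps $X$ into $L^b$ for $2<b\le p$. It also maps $L^b$, $2<b<\infty$, into $L^{b_1}$ whenever $2<b_1<\infty$ and $1/b_1\ge1/b-(1/2-1/p)$. Now $L^b\subset X$ for $b>2$ close to $2$, and $\cK$ maps $L^4$ into $H$. Hence $\cK:H\to X$, and a fixed power $\cK^m$ maps $X\to H$, with norms independent of $k$. It follows that
$$
\|\cK^{n+m+1}\|_{X\to X}\le C\|\cK^n\|_{H\to H},\qquad \|\cK^{n+m+1}\|_{H\to H}\le C\|\cK^n\|_{X\to X}.
$$
The spectral radii on $X$ and on $H$ therefore agree, and estimates for the powers of $\cK$ pass from one space to the other with a fixed shift of $n$.
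\end{remark}

\begin{remark}\label{norm}\rm
Let $q\ne0$ and choose a real test function $u$ with $F=\overline qu\ne0$. Since $e_{-k}\partial e_k=\partial+k$,
$$
\langle\db ABu,u\rangle=\frac{\sigma}{16\pi^2}\int\frac{|\widehat F(\xi)|^2}{k+i\overline\xi/2}\,d\xi .
$$
The mean value of $k\langle\db ABu,u\rangle$ over the circle $|k|=r$ is $\frac\sigma{16\pi^2}\int_{|\xi|<2r}|\widehat F|^2$, which tends to $\frac\sigma4\|F\|_2^2\ne0$. So $\|\cK^2\|$ is not $o(1/|k|)$ in any of the spaces above.
\end{remark}

\section{Reduction of the $2\times2$ system}\label{red}

\subsection{Setting}
We treat two cases together, and attach to each of them two exponents $t\in\,]0,1/2[$ and $\ell>1/2$.
\begin{itemize}
\item[(S)] $q$ lies in a bounded subset of $H^s$, $s>1/2$. We take $t=\min(s-1/2,1/4)$ and $\ell=s$.
\item[(L)] $q=1_\Omega$ with $\Omega$ a bounded Lipschitz domain. We take any $t\in\,]1/4,1/2[$ and $\ell=2t$.
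\end{itemize}
Define $p>4$ by $1-2/p=1/2+t$. In both cases $q$ is bounded in $L^2\cap L^p$ and
\begin{equation}\label{Q}
\|qu\|_{H^t}+\|\overline qu\|_{H^t}+\||q|^2u\|_{\dot H^{2t-1/2}}\le C\|u\|_H .
\end{equation}
In case (S) this follows from \eqref{prod} with $a=t+1/2$ and $b=1/2$ or $b=t$. In case (L) it follows from the multiplier property of $1_\Omega$, since $0<2t-1/2<t$.

As $|q|^2$ is bounded in $L^1\cap L^{p/2}$, the function $G$ in \eqref{G} is uniformly bounded and uniformly H\"older continuous with exponent $1-4/p=2t$, and $\nabla G$ is bounded in $L^2$. So Proposition \ref{weights} applies to $G$.

For $\mu$ as in \eqref{mu}, put
\begin{equation}\label{V}
V=h^{-1/2}\begin{pmatrix}0&e_{-k}q\\ \mu e_k\overline q&0\end{pmatrix},\qquad\lambda=\frac{4\sigma\mu}h .
\end{equation}
Then $(\cD^{-1}V)^2=\lambda\cK^2$, and $\cD^{-1}V$ is conjugate to its negative by $\diag(1,-1)$. Hence $1-\cD^{-1}V$ is invertible if and only if $1-\lambda\cK^2$ is, and in that case $(1-\lambda\cK^2)^{-1}$ is the diagonal part of $(1-\cD^{-1}V)^{-1}$. All the operators constructed below depend holomorphically on $\mu$.

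\subsection{Elimination of the high frequencies}
Fix $\eta\in\,]0,t/2[$ and put
$$
\rho=h^{1-\eta},\qquad R=R_\rho,\qquad J=J_\rho .
$$
By \eqref{young}, on $L^2$ and on $L^4$,
\begin{equation}\label{RV}
\|RV\|\lessapprox h^{-1/2}\rho^{1/2+t}\le h^{t-\eta}.
\end{equation}
Thus $1-RV$ is invertible on $L^4$ for $h$ small, and we can define
$$
W=JV(1-RV)^{-1}J=\sum_{n\ge0}W_n:\ H\to H',\qquad W_n=JV(RV)^nJ .
$$
Let $f\in H$. By \eqref{split}, the equation $(1-\cD^{-1}V)\phi=f$ is equivalent to
\begin{equation}\label{elim}
(\cD-W)u=JV(1-RV)^{-1}f,
\end{equation}
the solutions being related by $u=\cD^{-1}JV\phi$ and $\phi=(1-RV)^{-1}(f+Ju)$.

The operator $W_n$ enlarges supports by at most $(n+1)\rho$. By \eqref{RV}, the tail of the series is $\cO(h^N)$ beyond an index depending only on $N$. Hence $W$ is local, and it suffices to estimate each $W_n$ separately. This operator is diagonal for $n$ odd and off-diagonal for $n$ even.

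\medskip
\noindent{\it The diagonal terms.} We have $\|V\|\lessapprox h^{-1/2}$ as an operator $L^4\to L^2$ and as an operator $L^2\to L^{4/3}$. Writing $V(RV)^n=V(RV)^{n-1}RV$, we get for $n\ge3$
\begin{equation}\label{odd}
\|W_n\|\lessapprox h^{-1}\rho\,h^{(n-1)(t-\eta)}\le h^{2t-3\eta}.
\end{equation}
For $n=1$,
$$
(W_1)_{11}=\frac\mu hJq\Op(a)\overline qJ,\qquad
a(\xi)=\frac{1-\widehat\beta(\rho(\xi+\omega/h))^2}{k+i\overline\xi/2}.
$$
We have $a=\cO(\rho)$ everywhere. For $|\xi|\le1/h$, the term containing $\widehat\beta$ is $\cO(h^\infty)$, and $a-1/k=\cO(h^2\langle\xi\rangle)$. Hence $|a-1/k|\le C\rho\,(h\langle\xi\rangle)^{2t}$ for all $\xi$. By \eqref{Q},
$$
\Big|\langle(W_1)_{11}u,v\rangle-\mu\overline\vartheta\int|q|^2Ju\,Jv\Big|\lessapprox h^{2t-\eta}\|u\|_H\|v\|_H .
$$
Since $\|Ju-u\|_{\dot H^{1/2-2t}}\le C\rho^{2t}\|u\|_H$, the last bound in \eqref{Q} allows us to remove both factors $J$ from the integral, with an error $\lessapprox\rho^{2t}\le h^{2t-\eta}$. The entry $(W_1)_{22}$ is treated in the same way, with $\overline k$ in place of $k$. Thus
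\begin{equation}\label{W1}
\|W_1-U\|\lessapprox h^{2t-\eta},\qquad U=\mu|q|^2\diag(\overline\vartheta,\vartheta).
\end{equation}

\medskip
\noindent{\it The off-diagonal terms.} Let $n$ be even. We show that
\begin{equation}\label{even}
\|W_n\|\lessapprox h^{\ell-1/2+n(t-\eta)}.
\end{equation}
Since $J(1-\Pi)=\cO(h^\infty)$ on $H$ and on $H'$, we may replace both factors $J$ by $J\Pi$. Write
$$
q=q^\flat+q^\sharp,\qquad q^\flat=\Op\big(\chi((n+1)h\,\cdot)\big)q .
$$
Each entry of $V(RV)^n$ contains $n+1$ factors $q$ or $\overline q$. It also contains exponentials, which together shift the spectrum by $\pm\omega/h$, and Fourier multipliers. If we replace $q$ by $q^\flat$ everywhere, the $n+1$ factors enlarge the spectrum by at most $1/(2h)$ in total. The resulting operator therefore vanishes between two factors $\Pi$. By telescoping, we are left with $n+1$ terms, in each of which one factor is $q^\sharp$ and the others are $q$ or $q^\flat$, up to complex conjugation.

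In case (S), the factor $q^\sharp:L^4\to L^{4/3}$ has norm $\|q^\sharp\|_2=\cO(h^s)$. We apply \eqref{young} on $L^4$ to the factors on its right, and on $L^{4/3}$ to those on its left. This gives \eqref{even}.

In case (L), write $f_y=f(\cdot-y)$. We have $|q-q_y|=|q-q_y|^2$ and
$$
(q-q_y)u=qu-(qu)_y+q_y(u_y-u).
$$
So \eqref{Q} gives $\int|q-q_y||u|^2\le C(|y|^{2t}+|y|)\|u\|_H^2$. Now $q^\sharp$ is the integral of $q-q_y$ against a Schwartz function of $y$ at scale $h$. Therefore
$$
\int|q^\sharp||u|^2\le Ch^{2t}\|u\|_H^2,
$$
and the same bound holds for all translates of $u$. The other factors $q$ and $q^\flat$ are uniformly bounded functions, and the kernel of $R$ has $L^1$ norm $\cO(\rho)$. We take absolute values in all the kernels and use the Cauchy-Schwarz inequality. The result is
$$
\|W_n\|\lessapprox h^{-(n+1)/2}\rho^nh^{2t}=h^{2t-1/2+n(1/2-\eta)},
$$
which implies \eqref{even}.

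We collect \eqref{odd}--\eqref{even} in the following statement.

\begin{prop}\label{Pred}
In the cases {\rm(S)} and {\rm(L)}, the operator $\cE=W-U:H\to H'$ is local. Its diagonal and off-diagonal parts satisfy
$$
\|\cE_{\rm diag}\|\lessapprox h^{2t-3\eta},\qquad
\|\cE_{\rm off}\|\lessapprox h^{\ell-1/2},\qquad
\|\cE_{\rm off}-W_0\|\lessapprox h^{\ell-1/2+2t-2\eta}.
$$
\end{prop}

\subsection{The integrating factor}
Put
$$
\Lambda=\diag(e^{\mu G},e^{\mu\overline G}),\qquad\widetilde\cE=\Lambda^{-1}\cE\Lambda .
$$
Since $\db G=\overline\vartheta|q|^2$ and $\partial\overline G=\vartheta|q|^2$, we have $(\cD-U)\Lambda=\Lambda\cD$, first on test functions and then on $H$ by density. Hence
\begin{equation}\label{gauge}
\cD-W=\Lambda(\cD-\widetilde\cE)\Lambda^{-1}.
\end{equation}
Propositions \ref{weights} and \ref{Pred}, with $Z=\C$, give
$$
\|\widetilde\cE_{jj}\|\lessapprox h^{2t-3\eta},\qquad
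\|\widetilde\cE_{12}\|\,\|\widetilde\cE_{21}\|\lessapprox h^{2\ell-1}e^{2|\Im\mu|\osc g}.
$$
Let $\epsilon>0$, take $M=(2\ell-1)/(2\epsilon)$, and assume that
$$
|\mu|\le\frac{(2\ell-1)\ln(1/h)}{2(\osc g+\epsilon)}.
$$
Since $\osc g$ is uniformly bounded, both quantities above tend to $0$ uniformly as $h\to0$. The diagonal entries of $\cD-\widetilde\cE$ are then invertible, and so is the Schur complement of either of them. Thus $\cD-\widetilde\cE$ has an inverse of norm $\cO(h^{-C})$.

By \eqref{gauge} and \eqref{elim}, the equation $(1-\cD^{-1}V)\phi=f$ has a unique solution, and $\|\phi\|_4\le h^{-C}\|f\|_H$. The equation itself then bounds $\|\phi\|_H$ by a power of $1/h$ times $\|f\|_H$. In terms of $\lambda$, we have shown:

\begin{prop}\label{Pres}
In the cases {\rm(S)} and {\rm(L)}, for every $\epsilon>0$ there are $C$, $k_0$ such that $1-\lambda\cK^2$ is invertible on $H$, with $\|(1-\lambda\cK^2)^{-1}\|\le|k|^C$, whenever
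$$
|k|\ge k_0,\qquad|\lambda|\le\frac{2(2\ell-1)\,|k|\ln|k|}{\osc g+\epsilon}.
$$
\end{prop}

The operators $\cK^{2n}$ are the Taylor coefficients of $(1-\lambda\cK^2)^{-1}$, so Cauchy's inequalities give Theorem \ref{T2}(a). In case (L), $\ell$ can be taken arbitrarily close to $1$, and we get Theorem \ref{T3}(b).\hfill$\Box$

\section{Study of the largest eigenvalues}\label{eig}

We keep the setting of Section \ref{red}. The potential may depend on $k$, and we now assume that it is supported in a fixed compact set. Put
$$
d=\min(2t-3\eta,\,2\ell-1)>0 .
$$
Let $Y$ be a finite subset of a fixed compact set, whose points are at mutual distances $\ge1/C$. Define $m_\pm$ by \eqref{mpm} with $Z=Y$. We make three assumptions.

\begin{itemize}
\item[(A1)] For every even $n$, $W_n$ is carried by $Y$.
\item[(A2)] There are constants $b\in\,]1/2,\ell+d[$, $\delta>0$, $N_0$, and numbers $c_z$ with $|c_z|\asymp1$, all independent of $\mu$, such that
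\begin{multline*}
\qquad\langle e^{-\mu G}(W_0)_{12}e^{\mu\overline G}f_1,f_2\rangle\\
=h^{b-1/2}\Big(\sum_{z\in Y}c_ze^{-2i\mu g(z)}f_1(z)f_2(z)+\cO(h^\delta m_+)\Big)
\end{multline*}
uniformly for $\|f_j\|_{C^{N_0}}\le1$.
\item[(A3)] The function $g|_Y$ has a maximum point $z_+$ and a minimum point $z_-\neq z_+$. Each of the values $g(z_\pm)$ differs by at least $1/C$ from the values of $g$ at all other points of $Y$.
\end{itemize}
Put $\gamma=g(z_+)-g(z_-)$ and $c_\pm=c_{z_\pm}$, and choose $M\ge b/\gamma$. Below, $\delta\in\,]0,1[$ may decrease from one line to the next.

We study the equation
\begin{equation}\label{inh}
\phi=c\,\mathbf e+\cD^{-1}V\phi,\qquad\phi\in c\,\mathbf e+H,\qquad\mathbf e=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
where $c=0$ or $c=1$. The case $c=0$ is the eigenvalue problem, and $c=1$ is the CGO problem with coupling constant $\lambda$. The operators $V$, $W$, $\widetilde\cE$, and the operator $\cN$ below, depend only on the restriction of their argument to a fixed disk. So they also act on constants, with the same bounds.

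\subsection{Elimination of the short range interactions}
We have $J\mathbf e=\mathbf e$. Also $e^{\pm\mu G}-1\in H$, since this function lies in $L^4$ and its gradient lies in $L^{4/3}$. The substitutions $u=c\,\mathbf e+\cD^{-1}JV\phi$ and $v=\Lambda^{-1}u$ of Section \ref{red} therefore turn \eqref{inh} into the equivalent equation
$$
v=c\,\mathbf e+\cD^{-1}\widetilde\cE v .
$$
We use \eqref{split} a second time, with the radius $r=1/\ln(1/h)$. The operator $S=\Lambda R_r\Lambda^{-1}$ is local, and $\|S\|\lessapprox1$ by Proposition \ref{weights}. Hence $S\cE=\cO(h^\delta)$, and
$$
1-R_r\widetilde\cE=\Lambda^{-1}(1-S\cE)\Lambda
$$
is invertible. Put $w=c\,\mathbf e+\cD^{-1}J_r\widetilde\cE v$, so that $(1-R_r\widetilde\cE)v=J_rw$. Then \eqref{inh} is equivalent to
\begin{equation}\label{w}
w=c\,\mathbf e+\cD^{-1}\cN w,\qquad
\cN=J_r\Lambda^{-1}\cE'\Lambda J_r,\qquad\cE'=\sum_{n\ge0}\cE(S\cE)^n .
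\end{equation}

The operator $\cE'$ is local. Expand it according to $\cE=\cE_{\rm diag}+\cE_{\rm off}$. The diagonal terms are those with an even number of factors $\cE_{\rm off}$, and the off-diagonal terms are those with an odd number. Proposition \ref{Pred} gives
$$
\|\cE'_{\rm diag}\|\lessapprox h^d,\qquad\|\cE'_{\rm off}-W_0\|\lessapprox h^{\ell-1/2+d}.
$$
By (A1), $\cE'_{\rm off}-W_0$ is carried by $Y$, so Proposition \ref{weights} applies to it with $Z=Y$.

Let $\beta_z=r^{-2}\beta((\cdot-z)/r)$. We have $\|\beta_z\|_{H'}\lessapprox1$, $(J_ru)(z)=\langle\beta_z,u\rangle$ and $\|J_ru\|_{C^{N_0}}\lessapprox\|u\|_H$. Write $f\otimes f'$ for the operator $u\mapsto\langle f',u\rangle f$. Using (A2) and $\ell+d>b$, we get $\cN_{jj}=\cO(h^\delta)$ and
\begin{equation}\label{N}
\begin{split}
\cN_{12}&=h^{b-1/2}\Big(\sum_{z\in Y}c_ze^{-2i\mu g(z)}\beta_z\otimes\beta_z+\cO(h^\delta m_+)\Big),\\
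\cN_{21}&=\mu h^{b-1/2}\Big(\sum_{z\in Y}\overline{c_z}\,e^{2i\mu g(z)}\beta_z\otimes\beta_z+\cO(h^\delta m_-)\Big).
\end{split}
\end{equation}
For the second line we used the complex conjugate of (A2), taken at $\overline\mu$.

\subsection{Reduction to a scalar equation}
Eliminating $w_2$ from \eqref{w} gives
\begin{equation}\label{w1}
w_1=c\,w^0+Tw_1,
\end{equation}
where $w^0=(1-\db^{-1}\cN_{11})^{-1}(1)$, so that $\|w^0-1\|_H=\cO(h^\delta)$, and
$$
T=(\db-\cN_{11})^{-1}\cN_{12}\,(\partial-\cN_{22})^{-1}\cN_{21}.
$$
By \eqref{conj} we may restrict our attention to $\Im\mu\ge0$. Then $m_+m_-=e^{2\gamma\Im\mu}$, and \eqref{N} yields
$$
\|T\|\lessapprox h^{2b-1}e^{2\gamma\Im\mu}.
$$
In particular, $1-T$ is invertible when $0\le2\gamma\Im\mu\le(b-\frac12)\ln(1/h)$.

Assume from now on that $2\gamma\Im\mu\ge(b-\frac12)\ln(1/h)$. By (A3), all terms of the sums in \eqref{N} can be absorbed into the remainders, except for $z=z_+$ in $\cN_{12}$ and $z=z_-$ in $\cN_{21}$. The mean value property gives, for $h$ small,
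$$
\langle\beta_{z_+},\partial^{-1}\beta_{z_-}\rangle=\frac1{\pi(\overline{z_+}-\overline{z_-})},\qquad
\langle\beta_{z_-},\db^{-1}\beta_{z_+}\rangle=\frac1{\pi(z_--z_+)}.
$$
Consequently,
\begin{equation}\label{rank}
T=\nu\,(u_+\otimes\beta_{z_-}+T_1),\qquad\nu=\mu h^{2b-1}e^{-2i\gamma\mu},\qquad T_1=\cO(h^\delta),
\end{equation}
where
$$
u_+=\frac{c_+\overline{c_-}}{\pi(\overline{z_+}-\overline{z_-})}\,\db^{-1}\beta_{z_+},\qquad
C_0:=\langle\beta_{z_-},u_+\rangle=-\frac{c_+\overline{c_-}}{\pi^2|z_+-z_-|^2}.
$$
We now fix $\delta$ as in \eqref{rank} and work in the disk
\begin{equation}\label{disk}
2\gamma|\mu|\le(2b-1+\delta/4)\ln(1/h).
\end{equation}
There $|\nu|\lessapprox h^{-\delta/4}$, so $\nu T_1=\cO(h^{\delta/2})$. Equation \eqref{w1} becomes
$$
w_1=(1-\nu T_1)^{-1}\big(c\,w^0+\nu\langle\beta_{z_-},w_1\rangle u_+\big).
$$
Pairing with $\beta_{z_-}$, we see that it is equivalent to the scalar equation
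\begin{equation}\label{scalar}
F(\mu)\,\langle\beta_{z_-},w_1\rangle=c\,(1+o(1)).
\end{equation}
Here $F$ is the holomorphic function
$$
F(\mu)=1-\nu\langle\beta_{z_-},(1-\nu T_1)^{-1}u_+\rangle=1-\nu\,(C_0+o(1)).
$$
Thus $1/\lambda$ is an eigenvalue of $AB$ exactly when $F(\mu)=0$. Moreover, at such a point \eqref{inh} has no solution with $c=1$.

\subsection{The zero of least modulus}
Define $y_0>0$ by $|C_0|\,y_0e^{2\gamma y_0}=h^{1-2b}$. Then $2\gamma y_0\sim(2b-1)\ln(1/h)$, and substituting this back into the definition gives
\begin{equation}\label{y0}
2\gamma y_0=\ln\frac{2\gamma\,h^{1-2b}}{(2b-1)|C_0|\ln(1/h)}+o(1).
\end{equation}
At a zero of $F$ we have $|C_0\nu|=1+o(1)$, and therefore
$$
|C_0|\,|\mu|e^{2\gamma|\mu|}\ge(1+o(1))h^{1-2b}.
$$
This implies $|\mu|\ge y_0-o(1)$.

Conversely, write $iC_0/|C_0|=e^{i\alpha}$ with $0\le\alpha<2\pi$. For bounded $\zeta$, the point $iy_0+\zeta$ lies in the region where $F$ was defined, and uniformly
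$$
F(iy_0+\zeta)=1-e^{i\alpha-2i\gamma\zeta}+o(1).
$$
By Rouch\'e's theorem, $F$ has a zero $\mu=iy_0+\alpha/(2\gamma)+o(1)$. Its modulus is $y_0+o(1)$.

Let $\mu_*$ be a zero of $F$ of least modulus, and let $\lambda_*=4\sigma\mu_*/h$. We have shown that
$$
1/\spr(q,k)=|\lambda_*|=4|k|\,(y_0+o(1)).
$$
If $\sum_{n\ge1}\lambda_*^n(AB)^n(1)$ converged in $H$, it would provide a solution of \eqref{inh} with $c=1$ at $\mu_*$, which is impossible. Hence $\limsup\|(AB)^n(1)\|_H^{1/n}\ge\spr(q,k)$. The opposite inequality holds because $AB(1)\in H$. Together with \eqref{y0}, this gives:

\begin{prop}\label{Peig}
Under {\rm(A1)--(A3)}, as $k\to\infty$,
$$
\frac1{\spr(q,k)}=\frac{2|k|}\gamma\left(\ln\frac{2\pi^2\gamma\,|z_+-z_-|^2\,|k|^{2b-1}}{(2b-1)\,|c_+c_-|\ln|k|}+o(1)\right).
$$
Moreover, $\limsup_n\|(AB)^n(1)\|_H^{1/n}=\spr(q,k)$ for $|k|$ large.
\end{prop}

\section{The case of an oscillating perturbation}\label{sob}

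Let $s>1/2$ and $0\ne q_0\in C_0^\infty$. Fix the direction $\vartheta$, and let $g_0$ be the function \eqref{G} associated with $q_0$. It tends to $0$ at infinity and takes both signs, since $\pi zD_{q_0}(z)\to\|q_0\|_2^2$. So it has a maximum point $z_+$ and a minimum point $z_-$.

Fix $t$, $\ell=s$, $\eta$ and $d$ as in case (S). For $0<\epsilon<d/2$, put $Y=\{z_+,z_-\}$ and
\begin{equation}\label{qk}
q=q_0+h^se_k\varphi,\qquad\varphi=\sum_\pm\beta\Big(\frac{\cdot-z_\pm}{h^\epsilon}\Big).
\end{equation}
We have
$$
\|q-q_0\|_{H^s}\le C(\|\varphi\|_2+h^s\|\varphi\|_{H^s})=\cO(h^\epsilon).
$$
Hence we are in case (S), and $g\to g_0$ uniformly. Thus (A3) holds, and $\gamma\to\osc g_0$.

For $n$ even, expand $W_n$ according to \eqref{qk}. The term containing only $q_0$ is $\cO(h^\infty)$, by \eqref{even} applied to $q_0$ with arbitrarily large $s$. Every other term contains a factor $\varphi$ and is therefore carried by $Y$. This proves (A1).

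In particular $(W_0)_{12}=h^{s-1/2}J\varphi J+\cO(h^\infty)$. Up to $\cO(h^\infty)$, the left hand side in (A2) is thus
$$
h^{s-1/2}\int\varphi\;J(e^{\mu\overline G}f_1)\,J(e^{-\mu G}f_2).
$$
Only values at distance $\le h^\epsilon$ from $z_\pm$ enter here, since $\rho\le h^\epsilon$. At such points $\mu(G-G(z_\pm))=\cO(h^{\epsilon t})$ by H\"older continuity. Each of the two terms of $\varphi$ has integral $h^{2\epsilon}$. So (A2) holds with $b=s+2\epsilon<\ell+d$, $c_\pm=1$ and $\delta=\epsilon t$. Proposition \ref{Peig} gives:

\begin{prop}\label{Posc}
As $k\to\infty$ in the direction $\vartheta$, the potential \eqref{qk} tends to $q_0$ in $H^s$, and
$$
|k|\ln|k|\,\spr(q,k)\longrightarrow\frac{\osc g_0}{2(2s-1+4\epsilon)}.
$$
\end{prop}

\begin{proof}[End of the proof of Theorem \ref{T2}]
The upper bounds in (b) and (c) follow from (a). The map $q\mapsto D_q$ is continuous from $H^s$ to $L^\infty$ and bounded on the unit ball, so $\Gamma_s<\infty$.

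For the lower bound in (b), choose $q_0\in C_0^\infty$ with $\|q_0\|_{H^s}<1$, and a direction $\vartheta$, such that $\osc g_0$ is close to $\Gamma_s$. Proposition \ref{Posc}, with $\epsilon$ small, gives the required bound in the direction $\vartheta$. Replacing $(q,k)$ by $(q(e^{i\alpha}\cdot),e^{i\alpha}k)$ conjugates $AB$ by a rotation. Hence the supremum in (b) depends only on $|k|$, and (b) follows.

For (c), let $O_n$ be the set of $q\in H^s$ such that, for some $k$ with $|k|>n$,
$$
|k|\ln|k|\,\spr(q,k)>\frac{\diam D_q(\C)}{2(2s-1)}-\frac1n .
$$
This set is open, because $\cK$ depends continuously on $q$ and the spectral radius is continuous on the compact operators. Given $0\neq q_0\in C_0^\infty$, choose $\vartheta$ with $\osc g_0=\diam D_{q_0}(\C)$, and take $\epsilon$ small. By Proposition \ref{Posc}, the potential \eqref{qk} lies in $O_n$ for $|k|$ large and tends to $q_0$. So $O_n$ is dense. By Baire's theorem $\bigcap_nO_n$ is a dense $G_\delta$, and equality holds in (c) on this set.
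\end{proof}

\section{The case of a domain with smooth boundary}\label{dom}

Let $q=1_\Omega$, with $\Omega$ bounded and smooth, and let $\vartheta$ vary in a compact set of regular directions. We use case (L) with
$$
t=0.49,\qquad\eta=0.01,\qquad\ell=0.98,\qquad d=0.95,
$$
and we verify (A1)--(A3) with $b=3/2$.

Since $z\cdot\omega=2\Im(\vartheta z)$, the set $Y$ consists of the points where $\omega$ is normal to $\partial\Omega$. These are nondegenerate critical points. They are finite in number and depend smoothly on $\vartheta$, so (A3) holds uniformly. The formula
$$
g(z)=-\frac1\pi\int_\Omega\frac{\Im(\vartheta(z-w))}{|z-w|^2}\,L(dw),
$$
where $L(dw)$ is Lebesgue measure, shows that $g<0$ where $\Im(\vartheta z)$ is maximal on $\overline\Omega$, and $g>0$ where it is minimal. Hence $\gamma>0$, and for a strictly convex domain every direction is regular.

By the Cauchy-Pompeiu formula,
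$$
D_q(z)=\overline z\,1_\Omega(z)-\frac1{2\pi i}\int_{\partial\Omega}\frac{\overline w\,dw}{w-z}.
$$
The Cauchy integral of a smooth density is smooth up to the boundary from either side. The same is therefore true of $G$. Being continuous, $G$ is also Lipschitz.

\subsection{Localization to the critical points}
Extend the exterior unit normal to a smooth vector field $\mathbf n$ on $\C$ such that $1-|\mathbf n|^2\ge\dist(\cdot,\partial\Omega)/C$ in $\Omega$. The vector field $X=\omega-(\omega\cdot\mathbf n)\mathbf n$ is tangent to $\partial\Omega$. On $\overline\Omega$,
\begin{equation}\label{X}
\omega\cdot X=4(1-|\mathbf n|^2)+\det(\omega,\mathbf n)^2\ge\dist(\cdot,Y)^2/C,
\end{equation}
because the restriction of $\det(\omega,\mathbf n)$ to $\partial\Omega$ vanishes only on $Y$, and only to first order.

Recall that $r=1/\ln(1/h)$. Let $\tau_z=\tau_0((\cdot-z)/r)$, where $\tau_0\in C_0^\infty(\{|z|<2\})$ equals $1$ on the unit disk, and put $\tau=\sum_{z\in Y}\tau_z$. We claim that for $n$ even
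\begin{equation}\label{loc}
(1-\tau)W_n=\cO(h^\infty):\ H\to H' .
\end{equation}
This implies (A1).

The two entries of $W_n$ are treated in the same way. Let $\|u\|_H,\|v\|_H\le1$. Up to the factor $\mu^{n/2}h^{-(n+1)/2}$, the pairing $\langle(W_n)_{12}u,(1-\tau)v\rangle$ equals
\begin{equation}\label{int}
\int_{\Omega^{n+1}}e^{-i\Phi/h}\,v_0(z_0)\prod_{j=1}^nK_j(z_{j-1}-z_j)\;u_0(z_n)\,L(dz_0)\cdots L(dz_n).
\end{equation}
Here $\Phi=\sum_{j=0}^n(-1)^j\omega\cdot z_j$, $u_0=Ju$, $v_0=J((1-\tau)v)$, and each $K_j$ is one of the two kernels of $R$. The derivatives of order $m$ of $u_0$ and $v_0$ are $\cO(\rho^{-m-1/2})$.

Consider the vector field $\mathbf X=\sum_jX(z_j)\cdot\nabla_{z_j}$. On the support of the integrand we have $\dist(z_0,Y)\ge r/2$ and $|z_j-z_0|\le n\rho$. Since $n$ is even, \eqref{X} gives
$$
\mathbf X\Phi=\omega\cdot X(z_0)+\cO(\rho)\ge r^2/C .
$$
Next, $\mathbf X^m(z_{j-1}-z_j)=\cO(|z_{j-1}-z_j|)$ and $\nabla^mK_j(z)=\cO(|z|^{-1-m})$. It follows that
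$$
\mathbf X^m\big[K_j(z_{j-1}-z_j)\big]=\cO(|z_{j-1}-z_j|^{-1})\quad\text{for every }m.
$$

We integrate by parts repeatedly in \eqref{int}, using the operator $ih(\mathbf X\Phi)^{-1}\mathbf X$, which leaves $e^{-i\Phi/h}$ unchanged. The boundary of $\Omega^{n+1}$ does not contribute, since $\mathbf X$ is tangent to each of its faces. The diagonals do not contribute either: on $|z_{j-1}-z_j|=\varepsilon$ the normal component of $\mathbf X$ is $\cO(\varepsilon)$, so the flux tends to $0$ with $\varepsilon$. Each integration by parts gains a factor $h/\rho=h^\eta$ and loses a fixed power of $r^{-1}$. Hence \eqref{int} is $\cO(h^\infty)$, and \eqref{loc} is proved.

\subsection{Stationary phase}
By \eqref{loc} with $n=0$, the left hand side in (A2) equals, up to $\cO(h^\infty)$,
$$
h^{-1/2}\sum_{z\in Y}e^{-2i\mu g(z)}\int_\Omega e_{-k}\,JF_1\,JF_2,
$$
where, in the term indexed by $z$,
$$
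F_1=e^{\mu(\overline G-\overline{G(z)})}f_1,\qquad F_2=e^{-\mu(G-G(z))}\tau_zf_2 .
$$
Only the disk of radius $3r$ centered at $z$ is involved, and there $\mu(G-G(z))=\cO(1)$. On this disk the Lipschitz norms of $F_1$ and $F_2$ are $\lessapprox1$. So are their derivatives of order $\le N_0$ on each side of $\partial\Omega$.

Since $\beta$ is radial, we have $|JF_j-F_j|\lessapprox\rho^2$ at distance greater than $\rho$ from $\partial\Omega$. In the remaining layer, which has area $\cO(\rho)$, we have $|JF_j-F_j|\lessapprox\rho$. We can therefore remove both factors $J$ from the integral, with an error $\lessapprox\rho^2=h^{1.98}$.

For $f\in C^{N_0}(\overline\Omega)$, with $N_0$ large enough, two applications of the divergence theorem give
$$
\int_\Omega e_{-k}f=\frac{ih}4\int_{\partial\Omega}e^{-iz\cdot\omega/h}f\;\omega\cdot\mathbf n\;ds+\cO(h^2)\|f\|_{C^{N_0}} .
$$
At a point $z\in Y$ we have $\omega\cdot\mathbf n=\pm2$. The second derivative of the phase $z\cdot\omega$ with respect to arc length has modulus $2\kappa(z)$ there, where $\kappa$ is the absolute value of the curvature. The method of stationary phase yields
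$$
\int_\Omega e_{-k}f=h^{3/2}\sum_{z\in Y}c_zf(z)+\cO(h^2)\|f\|_{C^{N_0}},\qquad|c_z|=\frac12\sqrt{\frac\pi{\kappa(z)}} .
$$
Taking $f=F_1F_2$, we obtain (A2) with $b=3/2<\ell+d$ and $\delta=0.4$.

Proposition \ref{Peig} now applies with $2b-1=2$ and $|c_+c_-|=\pi/(4\sqrt{\kappa_+\kappa_-})$. It gives \eqref{three} and the statement on the series \eqref{series}. This completes the proof of Theorem \ref{T3}.\hfill$\Box$

\end{document}
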